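# Concurrence distribution over the full spectrum of the 1D spin-1/2 transverse field XY model: one universal law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ distribution of the nearest-neighbor concurrence over all $2^N$ quasiparticle eigenstates of the XY chain with field $h\ge0$ and anisotropy $0\le\delta\le1$. We prove that the number of eigenstates with concurrence above $c$ grows as $e^{Ns(c)}$, with an explicit exponent that depends on neither $h$ nor $\delta$. The number of pairwise entangled eigenstates thus grows roughly as $1.654^N$ everywhere in the phase diagram. The largest concurrence in the spectrum tends to $2/\pi+2/\pi^2-1/2$, again for all $h$ and $\delta$. For $\delta>0$ we also find the exact prefactor of the count. Among the entangled eigenstates, the energy is asymptotically Gaussian and the concurrence is asymptotically exponential, with a universal scale close to $1.37/N$. The factorized field therefore does not divide the excited spectrum into an entangled and an unentangled region.

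## I. Introduction

Entanglement is a standard probe of quantum many-body states [1]. For two spins it is measured by the concurrence [2]. If the state has a definite spin parity, the reduced density matrix of the pair, in the basis $|\!\uparrow\uparrow\rangle,|\!\uparrow\downarrow\rangle,|\!\downarrow\uparrow\rangle,|\!\downarrow\downarrow\rangle$, is

$$
\rho=\begin{pmatrix}X^+&0&0&f_2^*\\0&Y^+&f_1^*&0\\0&f_1&Y^-&0\\f_2&0&0&X^-\end{pmatrix}.
$$

Its concurrence is $C=\max\{0,C_1,C_2\}$, where

$$
C_1=2\big(|f_1|-\sqrt{X^+X^-}\big),\qquad C_2=2\big(|f_2|-\sqrt{Y^+Y^-}\big). \tag{1}
$$

The ground-state concurrence of the transverse field XY chain is well understood. Its derivative is singular at the critical field [3], and it vanishes at the factorized field $h_f=\sqrt{1-\delta^2}$ [1].

Less is known about excited states. For the isotropic chain, Zanardi and Wang gave the concurrence of an arbitrary eigenstate and found the ground-state value $2/\pi+2/\pi^2-1/2$ at half filling [4]. Wang related concurrence to energy in short chains [5]. Gong and Su found that the thermal concurrence of the isotropic chain disappears at $T_c\simeq0.4843$ [6], and optimal covariance witnesses for thermal XY states were obtained recently [7]. Biroli, Kollath and Läuchli described rare eigenstates of integrable systems by large deviations [8]. Mori proved that locally nonthermal eigenstates form an exponentially small fraction in translation-invariant chains [9]. None of these works determines how many eigenstates are pairwise entangled.

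The closest work is that of Mahdavifar, Balador and Soltani [10], who introduced the density of entangled states and the concurrence distribution for this model. From numerical results in sectors with at most five quasiparticles, they concluded that no excited state has nearest-neighbor entanglement for $h<h_f$, and that all of them do for $h>h_f$.

Here we solve the problem for the whole spectrum as $N\to\infty$. Neither of those two conclusions extends to it. At every field the entangled eigenstates are exponentially numerous, yet they form an exponentially small fraction of all states. The counting uses classical large-deviation methods [11,12]. The main new step is the exact solution of the resulting nonconvex variational problem, whose value turns out to be independent of the couplings.

Section II fixes the eigenstates and their correlators. Section III states and proves the results, and Section IV summarizes them.

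## II. The model

We consider a periodic chain of $N\ge3$ spins,

$$
\mathcal H=\sum_{n=1}^N\Big[(1+\delta)S^x_nS^x_{n+1}+(1-\delta)S^y_nS^y_{n+1}-hS^z_n\Big],\qquad h\ge0,\quad0\le\delta\le1 .
$$

The Jordan–Wigner transformation maps $\mathcal H$ to free fermions $a_n=N^{-1/2}\sum_ke^{-ikn}a_k$ [13]. The momenta are $k=2\pi(l+\frac12)/N$ in the sector of even fermion number and $k=2\pi l/N$ in the odd sector. Each sector is diagonalized by $a_k=\cos\frac{\psi_k}2\,\beta_k+i\sin\frac{\psi_k}2\,\beta^\dagger_{-k}$, where

$$
\varepsilon_k\cos\psi_k=\cos k-h,\qquad \varepsilon_k\sin\psi_k=\delta\sin k .
$$

We take $\varepsilon_k>0$ and $\psi_{-k}=-\psi_k$, except when $\delta\sin k=0$. In that case we set $\psi_k=0$ and $\varepsilon_k=\cos k-h$. With this convention the Bogoliubov vacuum is always even.

Write $\sigma_k=2\beta_k^\dagger\beta_k-1=\pm1$. A pattern $(\sigma_k)$ is *admissible* if its quasiparticle number $N_B$ has the parity of its sector. The $2^N$ admissible patterns label an orthonormal eigenbasis, with energies $E=\frac12\sum_k\varepsilon_k\sigma_k$. As in Ref. [10], "eigenstate" always means a member of this basis.

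The eigenstates are translation invariant and Gaussian, with

$$
\langle a_k^\dagger a_k\rangle=\tfrac12+\tfrac14(\sigma_k+\sigma_{-k})\cos\psi_k+\tfrac14(\sigma_k-\sigma_{-k}),\qquad
\langle a_ka_{-k}\rangle=\tfrac i4(\sigma_k+\sigma_{-k})\sin\psi_k .
$$

The state of two neighbors is therefore fixed by four numbers,

$$
v=(m,t,j,p)=\frac1N\sum_k\sigma_k\phi_k,\qquad
\phi_k=(\cos\psi_k,\ \cos k\cos\psi_k,\ \sin k,\ \sin k\sin\psi_k). \tag{2}
$$

Here $m=2\langle S^z_n\rangle$, $f_1=(t-ij)/2$ and $f_2=p/2$. The quantity $j=2\langle S^x_nS^y_{n+1}-S^y_nS^x_{n+1}\rangle$ is the chirality, and the energy is $E=\frac N2(t+\delta p-hm)$.

Put $r=\sqrt{t^2+j^2}$. Wick's theorem gives $4X^\pm=(1\pm m)^2-r^2+p^2$ and $4Y^\pm=1-m^2+r^2-p^2$. Equation (1) becomes

$$
C_1=r-\tfrac12\sqrt{\big[(1+m)^2-r^2+p^2\big]\big[(1-m)^2-r^2+p^2\big]}, \tag{3}
$$

$$
C_2=\tfrac12\big[(1+|p|)^2+m^2-r^2\big]-1 . \tag{4}
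$$

By the Cauchy–Schwarz inequality for $\langle a_n^\dagger a_{n+1}\rangle$ and $\langle a_{n+1}a_n^\dagger\rangle$, the vector $v$ lies in the compact convex set $\mathcal D=\{r+|m|\le1,\ |p|\le1\}$. The function $\tilde C=\max\{C_1,C_2\}$ is continuous on $\mathcal D$.

## III. Results

### A. The distribution of the concurrence

Two observations show why the whole spectrum has to be considered. First, changing $n$ of the signs $\sigma_k$ changes each component of $v$ by at most $2n/N$. States with $o(N)$ excitations therefore reproduce the ground-state concurrence as $N\to\infty$, on either side of $h_f$.

Second, let $N$ be a multiple of four and take $\sigma_k=\operatorname{sgn}\sin k$ in the even sector. This is the filled Fermi sea of the Dzyaloshinskii–Moriya interaction, which is known to commute with $\mathcal H$ [14]. It has $m=t=p=0$, $E=0$ and $j=2/[N\sin(\pi/N)]>2/\pi$. For every $h$ and $\delta$, its concurrence $j-\frac12(1-j^2)$ exceeds

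$$
c_{\max}=\frac2\pi+\frac2{\pi^2}-\frac12\simeq0.339 .
$$

To state the general result, write $\int_k=\frac1{2\pi}\int_{-\pi}^\pi dk$. For $0\le c<c_{\max}$, define $R\in[\sqrt2-1,2/\pi)$ and $\lambda>0$ by

$$
R=\sqrt{2+2c}-1=\int_k\sin k\,\tanh(\lambda\sin k), \tag{5}
$$

and set

$$
s(c)=\int_k\ln\big[2\cosh(\lambda\sin k)\big]-\lambda R . \tag{6}
$$

Let $\mathcal N_N(c)$ be the number of eigenstates with $C>c$. All limits are taken at fixed $h$, $\delta$ and $c$.

**Theorem 1.** *For every $h\ge0$, $0\le\delta\le1$ and $0\le c<c_{\max}$,*

$$
\lim_{N\to\infty}\frac1N\ln\mathcal N_N(c)=s(c).
$$

*Moreover, the largest concurrence among all eigenstates tends to $c_{\max}$.*

The function $s(c)$ is the entropy per site of the zero-field isotropic chain at the temperature $1/(2\lambda)$ where its thermal concurrence equals $c$. It decreases to zero as $c\to c_{\max}$. At $c=0$, Eq. (5) is the threshold equation of Ref. [6], so $\lambda\simeq1.032$, $s(0)\simeq0.503$ and $e^{s(0)}\simeq1.654$. These three decimal values are not used in the proofs.

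For $\delta>0$ the count can be made exact to leading order. Let $\chi_k=(\cos\psi_k,\ \cos k\cos\psi_k,\ \sin k\sin\psi_k)^T$ and

$$
V=\int_k\frac{\sin^2k}{\cosh^2(\lambda\sin k)},\qquad
G=\int_k\frac{\chi_k\chi_k^T}{\cosh^2(\lambda\sin k)},
$$

$$
M=\operatorname{diag}\left(\frac{1+R^2}{(1+R)(1-R^2)},\ \frac1R,\ -\frac1{1+R}\right).
$$

**Theorem 2.** *Let $h\ge0$, $0<\delta\le1$ and $0\le c<c_{\max}$. Then $\det(1-\lambda GM)>0$ and*

$$
\mathcal N_N(c)=\frac{(2+o(1))\,e^{Ns(c)}}{\lambda\sqrt{2\pi NV\det(1-\lambda GM)}} . \tag{7}
$$

*For an eigenstate drawn uniformly from those with $C>c$:*

1. *$|j|\to R$ and $N_B/N\to\frac12$ in probability.*
2. *$N(C-c)$ and $E/\sqrt N$ converge jointly in distribution to independent variables. The first is exponential with mean $(1+R)/\lambda$. The second is a centered Gaussian with variance $a^T(1-\lambda GM)^{-1}Ga$, where $a=\frac12(-h,1,\delta)^T$.*

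At $c=0$, part 2 gives the full-spectrum forms of the concurrence distribution and the density of entangled states of Ref. [10]. The couplings enter Eq. (7) only through $G$, which is analytic in $h$ for $h\ne1$. Even the prefactor is therefore regular at $h_f$.

### B. Two bounds for the isotropic chain

In this subsection $\lambda$ and $\mu$ are free real variables. Define

$$
\Lambda(\lambda,\mu)=\int_k\ln\cosh(\lambda\cos k+\mu),\qquad
J(r,m)=\sup_{\lambda,\mu}\big[\lambda r+\mu m-\Lambda(\lambda,\mu)\big].
$$

Since $\ln\cosh x=|x|-\ln2+\ln(1+e^{-2|x|})$, the function $J$ is finite exactly on the convex body with support function $\int_k|\lambda\cos k+\mu|$. It equals $\ln2$ on the boundary of this body, whose interior is

$$
\Omega=\big\{|m|<1,\ |r|<\tfrac2\pi\cos\tfrac{\pi m}2\big\}.
$$

The Hessian of $\Lambda$ is positive definite. By Legendre duality, $\nabla\Lambda:\mathbb R^2\to\Omega$ is a diffeomorphism with inverse $\nabla J$. In particular, $J(R,0)=\ln2-s(c)$, and this value increases continuously to $\ln2$ as $R\to2/\pi$.

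The first lemma limits the magnetization that is compatible with a given entropy.

**Lemma 1.** *Let $K=1.302$.*

*(a) For every $\lambda>0$,*

$$
S(\lambda):=\int_k\big[\lambda\operatorname{sech}^2(\lambda\cos k)+\cos k\tanh(\lambda\cos k)\big]<K .
$$

*(b) If $0<R<2/\pi$ and $J(r,m)\le J(R,0)$, then $r\le R$ and*

$$
m^2\le(K-r)^2-(K-R)^2 . \tag{8}
$$

*Proof.* (a) Integration by parts gives $S=\lambda\int_k(1+\sin^2k)\operatorname{sech}^2(\lambda\cos k)$. Put $\varrho(y)=\lambda\operatorname{sech}^2\lambda y$, which has unit integral over $y>0$. Then

$$
S=\frac4\pi+\frac2\pi\int_0^\infty w\varrho\,dy,\qquad
w(y)=\begin{cases}\dfrac{2-y^2}{\sqrt{1-y^2}}-2,&y<1,\\[2mm]-2,&y>1 .\end{cases}
$$

The primitive $W(y)=\int_0^yw$ equals $3\pi/4-2y$ for $y\ge1$. It is nonnegative up to $y_0=3\pi/8$ and negative afterwards. Also $0\le-\varrho'(y)\le B/y^2$, where $B$ is the maximum of $b(x)=2x^2\tanh x\operatorname{sech}^2x$. Two integrations by parts give

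$$
\int_0^\infty w\varrho\,dy\le B\int_0^{y_0}\frac W{y^2}\,dy=B\int_0^{y_0}\frac wy\,dy=B\Big(2\ln\frac{16}{3\pi}-1\Big)<0.0585\,B .
$$

The function $\ln b$ is concave. Its derivative $2/x+\coth x-3\tanh x$ is positive at $x=1.3$ and lies in $(-0.1,0)$ at $x=1.4$. Hence $B\le b(1.4)e^{0.01}<0.76$, and $S<\frac4\pi+\frac2\pi(0.0585)(0.76)<1.302$.

(b) We first show that if $\lambda>0$, $\mu\ne0$ and $(r,m)=\nabla\Lambda(\lambda,\mu)$, then

$$
r+\lambda m/\mu\le S(\lambda). \tag{9}
$$

Use $\tanh x=2\sum_{n\ge0}\operatorname{Re}\,(x+i\omega_n)^{-1}$ with $\omega_n=\pi(n+\frac12)$. Write $(\mu+i\omega_n)/\lambda=\cosh(\xi_n+i\theta_n)$, with $\xi_n>0$ and $0<\theta_n<\pi$. Since $\int_k(\cosh\zeta+\cos k)^{-1}=1/\sinh\zeta$ for $\operatorname{Re}\zeta>0$, we find

$$
m=\frac2\lambda\sum_n\frac{\sinh\xi_n\cos\theta_n}{\sinh^2\xi_n+\sin^2\theta_n},\qquad
r=\frac2\lambda\sum_n\Big[1-\frac{\sinh\xi_n\cosh\xi_n}{\sinh^2\xi_n+\sin^2\theta_n}\Big].
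$$

Because $\mu/\lambda=\cosh\xi_n\cos\theta_n$ for every $n$,

$$
r+\frac{\lambda m}\mu=\frac2\lambda\sum_n\Big[1-\frac{\tanh\xi_n\sinh^2\xi_n}{\sinh^2\xi_n+\sin^2\theta_n}\Big].
$$

We have $\sin^2\theta_n\le1$ and $\sinh\xi_n\ge\omega_n/\lambda$, both with equality at $\mu=0$. Each term is therefore largest at $\mu=0$. By dominated convergence, the value of the right side there is the limit of the left side as $\mu\to0$, which is $S(\lambda)$. This proves (9).

Now maximize $m^2-(K-r)^2$ over $\{J\le J(R,0)\}$, which is a compact subset of $\Omega$. The gradient $2(K-r,m)$ never vanishes. At a maximizer, therefore, $J=J(R,0)$, and $(\lambda,\mu)=\nabla J$ is a positive multiple of $(K-r,m)$.

If $m\neq0$, this gives $r+\lambda m/\mu=K$, contradicting (9) and part (a). So the maximizer is $(R,0)$. This proves (8), which implies $r\le R$. ∎

**Lemma 2.** *Let $(r,m)\in\Omega$ with $r\ge0$, and put $Z=\frac12(1+r^2-m^2)$. Then $Z^2-r^2\ge r^4/2$.*

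*Proof.* Let $u=\pi r/2$. Since $|m|\le\frac2\pi\arccos u$,

$$
Z-r\ge\frac2{\pi^2}Q(u),\qquad Q(u)=\Big(\frac\pi2-u\Big)^2-\arccos^2u .
$$

We have $Q(0)=Q'(0)=Q''(0)=0$. The series

$$
\arccos^2u=\sum_{n\ge1}\frac{2^{n+1}(1-u)^n}{n^2\binom{2n}n}
$$

has positive coefficients, so $Q'''$ decreases on $[0,1]$. Hence $Q(u)/u^3=\frac12\int_0^1(1-y)^2Q'''(uy)\,dy$ also decreases, and $Q(u)\ge Q(1)u^3$.

It follows that $Z-r\ge\frac\pi4(\frac\pi2-1)^2r^3\ge r^3/4$. Multiplying by $Z+r\ge2r$ gives the claim. ∎

### C. The dominant entangled states

From now on $c$, $R$ and $\lambda$ are related by Eq. (5). The rate function of the vector (2) is

$$
I(v)=\sup_{x\in\mathbb R^4}\big[x\cdot v-L(x)\big],\qquad L(x)=\int_k\ln\cosh(x\cdot\phi_k).
$$

**Proposition.** *Suppose that $v\in\mathcal D$, $\tilde C(v)\ge c$ and $I(v)\le J(R,0)$. Then $m=p=0$ and $r=R$, so that $\tilde C(v)=c$. If $\delta>0$, then $v$ is one of the two points $v_\pm=(0,0,\pm R,0)$.*

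*Proof.* **Step 1: the branch $C_2$ is excluded.** For $|\alpha|<\pi/2$, put $\kappa=\cos\alpha$ and

$$
g_k=\cos\alpha\,\sin k\sin\psi_k+\sin\alpha\,\cos\psi_k,\qquad\|g\|^2=\int_kg_k^2 .
$$

We claim that

$$
\kappa+\|g\|<1+2/\pi . \tag{10}
$$

The identity $g_k^2+(\sin\alpha\sin\psi_k-\kappa\sin k\cos\psi_k)^2=1-\kappa^2\cos^2k$ gives

$$
\|g\|^2=1-\big(\tfrac12+A\big)\kappa^2,\qquad
A=\int_k\frac{\sin^2k\,(\cos k-x_0)^2}{\varepsilon_k^2},\qquad x_0=h+\delta\tan\alpha .
$$

Since $\delta\le1$, we have $\varepsilon_k^2\le1-2h\cos k+h^2$. The expansion $\sin k/(1-2z\cos k+z^2)=\sum_{n\ge1}z^{n-1}\sin nk$ yields

$$
\int_k\frac{\sin^2k\,(\cos k-x_0)^2}{1-2z\cos k+z^2}=\frac18+\frac12\Big(x_0-\frac z2\Big)^2
$$

for $0\le z<1$, and by continuity for $z=1$. Thus $A\ge1/8$ when $h\le1$.

When $h>1$, take $z=1/h$ and $\tau=|\tan\alpha|$. Then $A\ge z^2/8+y^2/2$, where $y=zx_0-z^2/2\ge1-(\tau+\frac12)z$. The Cauchy–Schwarz inequality gives $A\ge[2+8(\tau+\frac12)^2]^{-1}$.

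For all $h$ we therefore have the following bounds.

| Range of $\tau$ | Lower bound on $A$ | Upper bound on $\kappa+\Vert g\Vert$ |
|---|---|---|
| $\tau\le\frac12$ | $1/10$ | $\sqrt{8/3}$ |
| $\frac12<\tau\le\frac34$ | $2/29$ | $\sqrt{4/5}+\sqrt{79/145}$ |
| $\tau>\frac34$ | $0$ | $4/5+\sqrt{17}/5$ |

The first row follows from the Cauchy–Schwarz inequality. In the other two, the bound increases with $\kappa$, and $\kappa^2<4/5$ and $\kappa<4/5$ respectively. All three entries are below $1.633$, whereas $1+2/\pi>1.636$. This proves (10).

Suppose now that $C_2\ge c$. By (4), $(1+|p|)^2+m^2\ge(1+R)^2$. We can then choose $\alpha$ and a sign so that $x=\pm\lambda(\sin\alpha,0,0,\cos\alpha)$ satisfies $x\cdot v\ge\lambda(R+1-\kappa)$.

The function $\ln\cosh\sqrt y$ is concave, while $\ln\cosh y$ is convex and 1-Lipschitz. Using Jensen's inequality twice, together with (10) and $\int_k|\cos k|=2/\pi$, we get

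$$
L(x)\le\ln\cosh(\lambda\|g\|)<\ln\cosh\frac{2\lambda}\pi+\lambda(1-\kappa)\le\Lambda(\lambda,0)+\lambda(1-\kappa).
$$

Hence $I(v)>\lambda R-\Lambda(\lambda,0)=J(R,0)$, a contradiction. We conclude that $C_1\ge c$.

**Step 2: comparison with the isotropic chain.** Write $(t,j)=r(\cos\vartheta,\sin\vartheta)$ and take $x=(\mu,\lambda'\cos\vartheta,\lambda'\sin\vartheta,0)$. Put $P_k=\mu+\lambda'\cos\vartheta\cos k$ and $O_k=\lambda'\sin\vartheta\sin k$. Pairing $k$ with $-k$ gives

$$
L(x)=\frac12\int_k\ln\frac{\cosh(2P_k\cos\psi_k)+\cosh2O_k}2\le\int_k\ln\cosh(P_k+O_k)=\Lambda(\lambda',\mu). \tag{11}
$$

Taking the supremum over $\lambda'$ and $\mu$ shows that $J(r,m)\le I(v)\le J(R,0)$. Lemmas 1 and 2 therefore apply, and $r\le R$.

**Step 3: $r=R$.** Let $Z_c(r)=\sqrt{r^2+(r-c)^2}$. Equation (5) gives $R-c=\frac12(1-R^2)$ and $Z_c(R)=\frac12(1+R^2)$.

The expression (3) decreases with $p^2$, so $c\le C_1\le r-\sqrt{Z^2-r^2}$. With Lemma 2, this gives

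$$
Z\le Z_c(r),\qquad 0.7\,r^2\le r-c\le r . \tag{12}
$$

Inequality (8) can be rewritten as $Z_c(R)-Z\le K(R-r)$. Hence $Z_c(R)-Z_c(r)\le K(R-r)$.

Assume that $r<R$. Multiplying the last inequality by $[Z_c(R)+Z_c(r)]/(R-r)$ gives

$$
F(R,R-c)+F(r,r-c)\le0,\qquad F(r,d):=r+d-K\sqrt{r^2+d^2}. \tag{13}
$$

We show that this sum is in fact positive.

For the first term, completing the square gives

$$
F(R,R-c)=-0.151+R-1.151R^2\ge0.0662-1.151(R-R_1)^2,\qquad R_1=1/2.302 .
$$

As a function of $c$, $R$ is concave and lies below its tangent $0.425+0.625c$ at $c=0.28$. Since $R\ge\sqrt2-1$ and $c<0.34$, we get $-0.0202\le R-R_1\le0.6c$. Therefore

$$
F(R,R-c)\ge0.0657-0.415\,c^2>0 . \tag{14}
$$

For the second term, $F(r,d)$ increases with $d$ on $[0,r]$, because $K<\sqrt2$. From (12) and $\sqrt{1+y}\le1+y/2$,

$$
F(r,r-c)\ge F(r,0.7r^2)\ge-0.302\,r+0.7\,r^2-0.319\,r^3 .
$$

Inserting $c\le r-0.7r^2$ in (14), we find that the sum in (13) is at least

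$$
\Pi(r)=0.0657-0.302\,r+0.285\,r^2+0.262\,r^3-0.204\,r^4 .
$$

On $[0,0.64]$ this polynomial is convex, since $\Pi''=0.57+r(1.572-2.448r)>0$. Also $\Pi(0.4)>0.002$ and $|\Pi'(0.4)|<0.0005$. Its tangent at $0.4$ is positive on the whole interval, and so is $\Pi$. This contradicts (13).

Thus $r=R$, and (8) gives $m=0$. Then $C_1=c-p^2/2$, so $p=0$.

**Step 4: the direction of $(t,j)$.** Let $\delta>0$, so that $|\cos\psi_k|<1$ almost everywhere. If $t\ne0$, inequality (11) is strict for $\lambda'=\lambda$ and $\mu=0$. This would give $I(v)>J(R,0)$. Hence $t=0$. ∎

### D. Counting the states: proof of Theorem 1

**Upper bound.** Summing over all patterns in one sector gives

$$
\sum_\sigma e^{Nx\cdot v}=\prod_k2\cosh(x\cdot\phi_k)=e^{N[\ln2+L(x)+o(1)]}.
$$

The exponential Chebyshev inequality and a finite covering then give, for every compact set $\mathcal K$,

$$
\limsup_{N\to\infty}\frac1N\ln\#\{\sigma:v\in\mathcal K\}\le\ln2-\min_{\mathcal K}I . \tag{15}
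$$

This is the Gärtner–Ellis upper bound [11]. By the Proposition, $I\ge J(R,0)$ on $\{v\in\mathcal D:\tilde C\ge c\}$. The growth rate of $\mathcal N_N(c)$ is therefore at most $s(c)$.

**Lower bound.** In either sector, let $\mathbb P$ be the measure under which the $\sigma_k$ are independent with means $\tanh(\lambda\sin k)$. Define

$$
X=N(j-R),\qquad Y=\sqrt N\,(m,t,p)^T .
$$

For a smooth periodic function $f$ we have $\sum_kf(k)=N\int_kf+o(1)$. It follows that $\mathbb EX=o(1)$ and that, uniformly in $\sigma$,

$$
\mathbb P(\sigma)=\exp\big[-Ns(c)+\lambda X+o(1)\big]. \tag{16}
$$

Since $\chi_k$ is even in $k$, we have $\mathbb EY=0$. The components of $v$ have variance $O(1/N)$, so $v\to v_+$ in probability. The indicator of admissibility has the form $\frac12(1\pm\prod_k\sigma_k)$, and its mean tends to $\frac12$.

By (16), there are thus at least $e^{Ns(c)-o(N)}$ eigenstates with $C=c+o(1)$. Applying this to $c'>c$ and letting $c'\downarrow c$ proves the lower bound.

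**The maximum.** The lower bound shows that $\liminf\max C\ge c_{\max}$. Suppose that $\limsup\max C>c_{\max}$. Then the vectors (2) have a limit point $v\in\mathcal D$ with $\tilde C(v)>c_{\max}$.

For every $x$ we have $x\cdot v\le\int_k|x\cdot\phi_k|\le L(x)+\ln2$, so $I(v)\le\ln2$. For small $\epsilon>0$, the point $v'=(1-\epsilon)v$ still has $\tilde C(v')>c_{\max}$. Convexity and $I(0)=0$ give $I(v')<\ln2$.

Choose $c<c_{\max}$ with $J(R,0)\ge I(v')$. The Proposition gives $\tilde C(v')=c$, a contradiction. ∎

### E. The limiting distributions: proof of Theorem 2

We follow the tilting method of Bahadur and Rao [12], keeping track of the curvature of the boundary $C=c$.

**Localization.** By (15) and the Proposition, states farther than a fixed distance $\eta$ from $v_\pm$ are exponentially fewer than $e^{Ns(c)}$. The reflection $k\to-k$ reverses $j$ and preserves $C$, $E$ and $N_B$. It is therefore enough to count near $v_+$.

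There $\tilde C=C_1$ is smooth, and $\partial_jC_1(v_+)=1+R$. Put $y=(m,t,p)^T$ and $q(y)=\frac12y^TMy$. Expanding (3) gives

$$
C_1-c=(1+R)\big[j-R+q(y)\big]+O\big((j-R)^2+|y|^4\big). \tag{17}
$$

By the implicit function theorem, the condition $C>c$ reads $j-R>-\tilde q(y)$, with $\tilde q=q+O(|y|^4)$.

Let $q_+(y)=q(m,t,0)$. Since $C_1$ decreases with $p^2$, for any $\epsilon>0$ and small enough $\eta$,

$$
\tilde q(y)\le\tilde q(m,t,0)\le(1+\epsilon)\,q_+(y). \tag{18}
$$

By (16), the number of states of one sector that we have to count is

$$
e^{Ns(c)+o(1)}\ \mathbb E\Big[e^{-\lambda X};\ \sigma\text{ admissible},\ |v-v_+|<\eta,\ X>-N\tilde q(Y/\sqrt N)\Big]. \tag{19}
$$

**Stability.** Let $G_+$ and $M_+$ be the upper left $2\times2$ blocks of $G$ and $M$. Replacing $\cos^2\psi_k$ by $1$ in $G_+$ gives the strict matrix inequality

$$
\lambda G_+<\operatorname{diag}\big(S(\lambda)-R,\ R\big).
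$$

Here we used $\lambda\int_k\cos^2k\operatorname{sech}^2(\lambda\sin k)=R$.

Lemma 1(a) gives $S(\lambda)<K$. The positivity of $F(R,R-c)$ in (14) is equivalent to $K-R<1/M_{11}$. Hence

$$
\lambda M_+^{1/2}G_+M_+^{1/2}<1 . \tag{20}
$$

Since $M_{33}<0$, it follows that $\lambda G^{1/2}MG^{1/2}<1$. In particular, $\det(1-\lambda GM)>0$.

**Local limit.** Under $\mathbb P$, the central limit theorem gives $(X/\sqrt N,Y)$ a centered Gaussian limit with covariance $V\oplus G$. The cross terms vanish because they are odd in $k$.

Fix $U\ge1$ and $b\in\mathbb R^3$. For $|u|\le U$, put $\gamma_k=u\sin k+b\cdot\chi_k/\sqrt N$. Then

$$
|\mathbb Ee^{i\gamma_k\sigma_k}|^2=1-\frac{\sin^2\gamma_k}{\cosh^2(\lambda\sin k)},\qquad
|\mathbb E\sigma_ke^{i\gamma_k\sigma_k}|^2=1-\frac{\cos^2\gamma_k}{\cosh^2(\lambda\sin k)} .
$$

A positive fraction of the modes satisfy $1/(2U)\le|\sin k|\le1/U$. These modes give $|\mathbb Ee^{iuX+ib\cdot Y}|=O(e^{-a_0Nu^2})$ for some $a_0>0$. They also make the same expectation exponentially small when the factor $\prod_k\sigma_k$ is inserted.

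Let $f$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and dominated convergence give

$$
\sqrt N\,\mathbb E\big[f(X)e^{ib\cdot Y};\ \sigma\text{ admissible}\big]\to\frac{e^{-b^TGb/2}}{2\sqrt{2\pi V}}\int f(x)\,dx .
$$

Such test functions determine convergence on bounded intervals [15]. With Lévy's continuity theorem in $Y$, we obtain the weak convergence

$$
\sqrt N\ \mathbb P\big(X\in dx,\ Y\in dy,\ \sigma\text{ admissible}\big)\to\frac{dx\;\nu_G(dy)}{2\sqrt{2\pi V}} \tag{21}
$$

on bounded ranges of $x$. Here $\nu_G$ is the centered Gaussian measure with covariance $G$.

**Tails.** We claim that there is $\lambda_2>\lambda$ such that, for small $\eta$,

$$
\mathbb P\big(q_+(Y)\ge u,\ X\in[x,x+1]\big)=O\big(N^{-1/2}e^{-\lambda_2u}\big), \tag{22}
$$

uniformly in real $x$ and $0\le u\le\eta N$.

Write $q_+(Y)=|Y'|^2/2$ with $Y'=M_+^{1/2}(Y_1,Y_2)^T$. By (20), there is $\lambda_1>\lambda$ such that the covariance of $Y'$ is at most $1/\lambda_1$ for large $N$.

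For a unit vector $e$ and $0\le z\le\sqrt{2\eta N}$, tilt $\mathbb P$ by $\exp(\lambda_1z\,e\cdot Y')$. The logarithm of the normalizing factor is at most $\lambda_1z^2/2+O(z^3/\sqrt N)$. Under the tilted measure the signs remain independent, and both values have probabilities bounded away from zero.

We now use the Kolmogorov–Rogozin inequality [16]. It implies that a sum of independent terms falls in a given unit interval with probability $O(n^{-1/2})$, provided $n$ of the terms take two values at least one apart with probabilities bounded away from zero. Applying it to $X$, with the modes $|\sin k|\ge\frac12$, and undoing the tilt gives

$$
\mathbb P\big(e\cdot Y'\ge z,\ X\in[x,x+1]\big)=O(N^{-1/2})\,e^{-[\lambda_1-O(\sqrt\eta)]z^2/2}.
$$

A union bound over a sufficiently fine finite set of directions $e$ proves (22).

Choose $\epsilon$ with $\lambda_2/(1+\epsilon)>\lambda$, and then choose $\eta$ small enough for (18) and (22). For $n\ge0$, the range $X\in[n,n+1]$ contributes $O(N^{-1/2}e^{-\lambda n})$ to the expectation in (19). In the range $X\in[-n-1,-n]$, inequality (18) forces $q_+(Y)\ge n/(1+\epsilon)$. That range contributes $O(N^{-1/2}e^{-[\lambda_2/(1+\epsilon)-\lambda]n})$. Both bounds are summable in $n$, so (21) may be used in (19).

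**Evaluation.** The expectation in (19), multiplied by $\sqrt N$, converges to

$$
\frac1{2\sqrt{2\pi V}}\int\nu_G(dy)\int_{-q(y)}^\infty e^{-\lambda x}dx=\frac1{2\lambda\sqrt{2\pi V\det(1-\lambda GM)}} .
$$

Adding the two sectors and the two signs of $j$ gives Eq. (7).

The same argument applies with a bounded continuous function of $(X,Y)$ inserted. The limiting weight factorizes as $e^{-\lambda[x+q(y)]}\cdot e^{\lambda q(y)}\nu_G(dy)$. Thus $X+q(Y)$ becomes exponential with rate $\lambda$, and $Y$ becomes an independent centered Gaussian with covariance $(1-\lambda GM)^{-1}G$. Part 2 follows from (17) and $E/\sqrt N=a\cdot Y$.

For part 1, localization already gives $|j|\to R$. Under $\mathbb P$, the mean of $N_B/N$ is $\frac12$, and any fixed deviation is exponentially unlikely by Hoeffding's inequality. Such deviations contribute $o(N^{-1/2})$ to the expectation in (19) on bounded ranges of $X$, and the tail bounds control the rest. ∎

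## IV. Conclusion

We have obtained the large-$N$ distribution of the nearest-neighbor concurrence over the complete quasiparticle eigenbasis of the transverse field XY chain. Both the exponent $s(c)$ and the limiting maximum $c_{\max}$ are independent of the field and the anisotropy. This single law replaces the two regions proposed in Ref. [10].

The universality comes from the chirality $j$. It is a conserved quantity whose spectrum does not involve the couplings, and a large enough chirality entangles neighboring spins. The Proposition shows that no combination of magnetization, hopping and pairing produces the same concurrence at a lower cost in entropy. For $\delta>0$, almost all pairwise entangled eigenstates therefore have $|j|\simeq\sqrt2-1$, contain about $N/2$ quasiparticles, and have energies of order $\sqrt N$ around the center of the spectrum. Their density does peak at the center, although they are exponentially rare among all eigenstates.

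These results concern nearest neighbors in the occupation-number basis. The spectrum is degenerate, and another choice of basis within the degenerate levels may give a different count. We have not treated such bases, more distant pairs of spins, or the prefactor at $\delta=0$.
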